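\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\To}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Deligne--Illusie theorem for birational contractions}
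\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$ in characteristic $p\geq n+4$ which lifts projectively to the Witt vectors. Let $L$ be the pull-back of an ample line bundle under a birational morphism which contracts a closed subset of $X$ to finitely many points. We do not assume that $L$, the morphism, or the exceptional set lifts, and the singularities of the exceptional set are arbitrary. Over a finite field, we compute the failure of Akizuki--Nakano vanishing for $L$: for $m>n$, the dimension of $\bigoplus_{i+j=m}H^i(X,\Omega^j\otimes L)$ is the $m$-th Betti number modulo $p$ of a canonical closed subset of the generic fiber.

We deduce that the failure of Kawamata--Viehweg and Grauert--Riemenschneider vanishing is bounded by the $p$-torsion in the cohomology of that subset. Over any perfect field, both vanishing theorems hold if the exceptional set has dimension at most $(n+1)/2$. For threefolds, they hold for every birational contraction whose target has rational singularities in codimension two. This is a partial answer to a question of Esnault and Viehweg.
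\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vanishing beyond ample line bundles}

Let $X$ be a smooth projective variety of dimension $n$ over a perfect field $k$ of characteristic $p>n$, and suppose that $X$ lifts to $W_2(k)$. Raynaud deduced from the decomposition theorem of Deligne and Illusie that
\begin{equation}\label{eqn:KAN}
  H^i(X,\Omega^j_X\otimes L)=0 \quad\text{for}\quad i+j>n
\end{equation}
whenever $L$ is ample \cite[Corollaire~2.8]{DI}. The line bundle itself does not have to lift. In characteristic zero, the case $j=n$ of \eqref{eqn:KAN} remains true if $L$ is only nef and big, and this is the form needed in birational geometry. Esnault and Viehweg \cite[\S 11]{EV} ask whether it remains true on liftable varieties as well. The answer is known to be positive for surfaces.

The proof in characteristic zero writes $L$ as the sum of an ample and an effective $\mathbf{Q}$-divisor and resolves the singularities of the latter. By Hara's theorem \cite{Hara}, this works in characteristic $p$ if a log resolution lifts together with its boundary. However, a lifting of $X$ need not induce liftings of its subvarieties. In this paper we assume only that $X$ lifts, though we require a lifting to $W(k)$. We work with the following class of contractions.

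\begin{defin}\label{def:admissible}
A birational morphism $f\colon X\to Z$ onto a projective variety is \emph{admissible} if there is a finite set $S\subseteq Z$ of closed points such that, over $Z\setminus S$, the fibers of $f$ have dimension at most one, $Rf_*\cO_X=\cO_Z$, and $R^1f_*\omega_X=0$.
\end{defin}

Every birational morphism which is an isomorphism outside finitely many points of $Z$ is admissible. No condition is imposed on the fibers over $S$.

\begin{theorem}\label{thm:vanishing}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ over a perfect field $k$ of characteristic $p\geq n+4$, which is the special fiber of a smooth projective $W(k)$-scheme. Let $f\colon X\to Z$ be admissible, with fibers of dimension at most $d$, and let $L$ be the pull-back of an ample line bundle on $Z$. Then
\[
  R^if_*\omega_X=0 \quad\text{and}\quad H^i(X,\omega_X\otimes L)=0
  \qquad\text{for}\quad i\geq\max(1,2d-n).
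\]
In particular, one always has $H^2(X,L^{-1})=0$, and if $2d\leq n+1$ then $H^i(X,L^{-1})=0$ for all $i<n$.
\end{theorem}

On a threefold, the inequality $2d\leq n+1$ is automatic.

\begin{corollary}\label{cor:threefolds}
Let $X$ be a threefold as in Theorem~\ref{thm:vanishing}, so that $p\geq 7$. Let $L$ be a big and globally generated line bundle, and let $f\colon X\to Z$ be the Stein factorization of the morphism it defines. If $R^1f_*\cO_X$ has finite support, then $R^if_*\omega_X$ and $H^i(X,\omega_X\otimes L)$ vanish for all $i>0$.
\end{corollary}

Without a lifting, these statements fail already for cones over Raynaud's surfaces \cite{Raynaud}. Recent positive results in characteristic $p$ restrict the singularities of $Z$ \cite{Kawakami}, the canonical class \cite{KT}, or the type of the morphism \cite{Ishii}.

\subsection{The exceptional set of the generic fiber}

For $j<n$, the groups in \eqref{eqn:KAN} need not vanish, as the blow-up of a point shows. Theorem~\ref{thm:vanishing} comes from a formula for their total dimension.

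Let $\cX$ be the given lifting of $X$, and let $K=W(k)[1/p]$. We say that an integral closed subscheme of $\cX_K$ is \emph{contracted by $f$} if $f$ maps the special fiber of its closure to a finite set. Define
\[
  E_\eta\subseteq \cX_K
\]
to be the union of all integral closed subschemes of dimension at least two which are contracted by $f$. We show that $E_\eta$ is closed (Proposition~\ref{prop:closed}). Fix an embedding $K\subseteq\CC$ when $k$ is finite.

\begin{theorem}\label{thm:formula}
In the situation of Theorem~\ref{thm:vanishing}, suppose that $k$ is finite. Then for every $m>n$,
\[
  \sum_{i+j=m}\dim_k H^i(X,\Omega^j_X\otimes L)
  \quad=\quad
  \dim_{\FF_p}H^m(E_\eta(\CC),\FF_p).
\]
\end{theorem}

The terms with $j<n$ on the left add up to at least the ordinary Betti number of $E_\eta(\CC)$. The term with $j=n$ can therefore only come from torsion.

\begin{theorem}\label{thm:torsion}
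In the situation of Theorem~\ref{thm:formula}, let $t_m=\dim_{\FF_p}H^m(E_\eta(\CC),\ZZ)[p]$. Then for every $i>0$,
\[
  \dim_k H^0(Z,R^if_*\omega_X)\ =\ \dim_k H^i(X,\omega_X\otimes L)\ \leq\ t_{n+i}+t_{n+i+1}.
\]
\end{theorem}

Thus both vanishing theorems hold in all degrees if $E_\eta(\CC)$ has no $p$-torsion in its cohomology above degree $n$. Theorem~\ref{thm:vanishing} follows because the top cohomology group of a complex projective variety is torsion-free.

Read from left to right, Theorem~\ref{thm:formula} produces subvarieties in characteristic zero. The next statement is an arithmetic counterpart of the stability of exceptional divisors under complex deformations, for which see \cite[Proposition~22]{Kollar}.

\begin{corollary}\label{cor:lifting}
In the situation of Theorem~\ref{thm:formula}, suppose that the largest dimension $d$ of a fiber of $f$ satisfies $2d>n$. Then $\dim E_\eta=d$.
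\end{corollary}

\subsection{The de Rham complex as a complex of nearby cycles}

The proof of Theorem~\ref{thm:formula} has three steps. Let $U\subseteq X$ be the preimage of an affine neighborhood of $S$. In Section~\ref{s:lifting} we show that a subalgebra of finite codimension in $H^0(U,\cO_U)$ lifts to characteristic zero. This lifts the contraction near $S$, after its target is replaced by a possibly non-normal one. The same phenomenon is familiar for deformations of complex resolutions, see e.g.\ \cite[\S 3]{Stevens}.

In Section~\ref{s:nearby} we compute the de Rham cohomology of $U$. By the theorem of Kato and Kurihara \cite{Kato,Kurihara}, the complex $\Omega^\bullet_X[-1]$ is the complex of $p$-adic nearby cycles of $\mu_p^{\otimes(n+2)}$. The bound on cohomological dimension due to Gabber and Orgogozo \cite{GO}, applied to the target of the lifted contraction, then shows that above the middle degree only $E_\eta$ contributes. The resulting isomorphism is only additive, and we recover dimensions from it by counting elements over finite fields. No assumption on the reduction of $E_\eta$ is needed.

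In Section~\ref{s:hodge} the Deligne--Illusie decomposition and Raynaud's descending induction turn the de Rham cohomology of $U$ into the Hodge cohomology of $(X,L)$. The vanishing theorems are deduced in Section~\ref{s:vanishing}.

Theorem~\ref{thm:formula} is a local analog of the comparison theorem of Fontaine and Messing \cite{FM} for smooth proper $W(k)$-schemes. The idea of deriving statements about coherent cohomology modulo $p$ from Artin vanishing on the generic fiber is central to Bhatt's work \cite{Bhatt}, where it gives vanishing up to finite covers. Hodge--de Rham degeneration above the middle degree for complex strongly pseudoconvex manifolds goes back to Ohsawa \cite{Ohsawa}, and Bauer and Kosarew \cite{BK} treated such statements by reduction modulo $p$.

\subsection{What remains open}

We do not settle the question of Esnault and Viehweg in general. Our argument uses the generic fiber, so it does not apply to varieties which lift only modulo $p^2$. It also does not cover nef and big line bundles other than those pulled back along admissible contractions. Finally, we do not know whether the torsion in Theorem~\ref{thm:torsion} ever contributes to $H^i(X,\omega_X\otimes L)$. The first undecided case is $i=1$ for a divisor contracted to a point on a fourfold.

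\subsection*{Notation}

Varieties are geometrically integral. We write $W=W(k)$, and $K^\nr$ for the maximal unramified extension of $K$ in an algebraic closure $\overline K$. Throughout, $\cX$, $X$, $f\colon X\to Z$ and $L=f^*A$ are as in Theorem~\ref{thm:vanishing}, and $S$ is as in Definition~\ref{def:admissible}. The field $k$ is finite only where we say so.

We fix a nonempty affine open $V\subseteq Z$ which contains $S$ and on which $A$ is trivial. We put $U=f^{-1}(V)$, and we let $\fU$ be the open formal subscheme of the $p$-adic completion of $\cX$ with underlying space $U$.

\section{Lifting the contraction}\label{s:lifting}

\subsection{Functions which lift}

Put $B=H^0(\fU,\cO_\fU)$ and $B_0=B/pB$.

\begin{lemma}\label{lem:functions}
The ring $B_0$ is a finitely generated $k$-subalgebra of finite codimension in $H^0(U,\cO_U)$, and the morphism $g_0\colon U\to\Spec B_0$ is proper and birational. The ring $B$ is $p$-adically complete and excellent.
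\end{lemma}

\begin{proof}
Let $C=H^0(U,\cO_U)$, a finite $\cO_Z(V)$-algebra, and let $M=H^1(\fU,\cO_\fU)$. Multiplication by $p$ on $\cO_\fU$ gives exact sequences
\[
  0\To B_0\To C\To M[p]\To 0
  \qquad\text{and}\qquad
  0\To M/pM\To H^1(U,\cO_U).
\]
The space $H^1(U,\cO_U)=H^0(V,R^1f_*\cO_X)$ is finite-dimensional because $f$ is admissible. The modules $B$ and $M$ are cohomology groups of a \v{C}ech complex of $p$-adically complete modules, so they are derived $p$-complete. By the derived Nakayama lemma, $M$ is finitely generated over $W$. Hence $C/B_0$ is finite-dimensional.

In particular $C$ is finite over $B_0$, and $B_0$ is finitely generated by the Artin--Tate lemma. The morphism $\Spec C\to\Spec B_0$ is an isomorphism outside the finite support of $C/B_0$, so $g_0$ is proper and birational.

The ring $B$ is derived $p$-complete and $p$-torsion free, hence $p$-adically complete. It is therefore a quotient of a ring of restricted power series over $W$, and such rings are excellent \cite{Valabrega}.
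\end{proof}

The morphism $\fU\to\Spf B$ is proper, since its reduction $g_0$ is. An ample line bundle on $\cX$ restricts to a line bundle on $\fU$ whose reduction is $g_0$-ample. By Grothendieck's algebraization theorem \cite[5.4.5]{EGA}, there is a projective morphism
\[
  g\colon Y\To\Spec B
\]
whose $p$-adic completion is $\fU\to\Spf B$. By the existence theorem \cite[5.1.4]{EGA}, coherent sheaves on $Y$ and on $\fU$ are the same. In particular $Y$ is flat over $W$, and $\Omega^j_{\fU/W}$ is the completion of a vector bundle on $Y$, which we denote by $\Omega^j_Y$.

Let $\Sigma_r\subseteq\Spec B$ be the reduced closed subscheme over which the fibers of $g$ have dimension at least $r$.

\begin{lemma}\label{lem:sigma}
The special fiber of $\Sigma_1$ has dimension at most $n-2$, and $\Sigma_2$ is finite over $W$.
\end{lemma}

\begin{proof}
The first assertion holds because $g_0$ is birational. The special fiber of $\Sigma_2$ is contained in the image of $f^{-1}(S)$, which is finite. A quotient of $B$ is $p$-adically complete, so it is finite over $W$ as soon as its reduction modulo $p$ is finite over $k$.
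\end{proof}

\subsection{The exceptional set}

Formal GAGA identifies the following three sets:
\begin{enumerate}
\item closed subschemes of $Y$ which are proper over $W$;
\item closed formal subschemes of $\fU$ which are proper over $\Spf W$;
\item closed subschemes of $\cX$ whose special fiber is contained in $U$.
\end{enumerate}
To pass from (2) to (1), note that if a closed subscheme of $Y$ has proper special fiber, then its image in $\Spec B$ has finite special fiber and so is finite over $W$. Corresponding subschemes in (1) and (3) are isomorphic over $W$. These isomorphisms respect inclusions, infinitesimal neighborhoods, and the restrictions of $\Omega^j_Y$ and $\Omega^j_{\cX/W}$.

By Lemma~\ref{lem:sigma}, the scheme $\cN=g^{-1}(\Sigma_2)$ belongs to (1). We regard it as a closed subscheme of both $Y$ and $\cX$, and we write $N=\cN_K$.

\begin{proposition}\label{prop:closed}
The set $E_\eta$ is the union of the irreducible components of $N$ of dimension at least two. In particular, it is closed. If the fibers of $f$ have dimension at most $d$, then $\dim N\leq d$.
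\end{proposition}

\begin{proof}
The special fiber of $\cN$ is proper over $k$ and contained in $U$, so its image in the affine scheme $V$ is finite. Hence every component of $N$ is contracted by $f$, and $\dim N\leq d$.

Conversely, let $T\subseteq\cX_K$ be integral, of dimension at least two, and contracted by $f$. Every component of the special fiber of its closure $\mathcal{T}$ has dimension $\dim T$, and so lies in $f^{-1}(S)$. Thus $\mathcal{T}$ is a closed subscheme of $Y$ which is proper over $W$. Since $T$ is integral and proper over $K$, the morphism $g$ sends it to a point. This point lies in $\Sigma_2$, so $T\subseteq N$.
\end{proof}

Since $N\setminus E_\eta$ has dimension at most one, for finite $k$ we obtain
\begin{equation}\label{eqn:N-vs-E}
  H^m(N(\CC),R)\simeq H^m(E_\eta(\CC),R)
  \qquad\text{for all $m\geq 3$ and all coefficient rings $R$.}
\end{equation}

\section{De Rham cohomology and nearby cycles}\label{s:nearby}

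For a $W$-scheme $T$ with special fiber $i\colon T_k\to T$ and generic fiber $j\colon T_K\to T$, we write $\psi_T=i^*Rj_*$. Note that we do not extend scalars to $\overline K$. All sheaves in this section are \'etale sheaves, and we put $\Lambda=\mu_p^{\otimes(n+2)}$.

\subsection{Cohomological dimension}

We use the following theorem of Gabber and Orgogozo \cite[Th\'eor\`eme~6.1]{GO}. Let $R$ be a strictly henselian excellent local domain with fraction field of characteristic zero, whose residue field $\kappa$ has characteristic $p$ and satisfies $[\kappa:\kappa^p]=p^s$. Then
\begin{equation}\label{eqn:GO}
  \cd_p(\Spec R[1/p])\leq\dim R+s.
\end{equation}

\begin{lemma}\label{lem:cd}
Let $T$ be an excellent $W$-scheme whose special fiber is of finite type over $k$ and of dimension at most $e$. Then for every sheaf $\mathcal G$ of $\FF_p$-vector spaces on $T_K$, the complex $\psi_T(\mathcal G)$ has no cohomology in degrees greater than $e+1$.
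\end{lemma}

\begin{proof}
First, \eqref{eqn:GO} holds even if $R$ is not a domain. Indeed, a sheaf embeds in the direct sum of its restrictions to the irreducible components of $\Spec R$. The cokernel is supported on their pairwise intersections, and we conclude by induction on $\dim R$.

Now let $x\in T_k$ have transcendence degree $s$ over $k$, and let $R$ be the strict henselization of $T$ at $x$. It is excellent, and its residue field satisfies $[\kappa:\kappa^p]=p^s$ because $k$ is perfect. Moreover $\dim R\leq\dim R/pR+1\leq e-s+1$. The stalk of $\psi_T(\mathcal G)$ at $x$ is $R\Gamma(\Spec R[1/p],\mathcal G)$, so \eqref{eqn:GO} gives the result.
\end{proof}

\subsection{Syntomic complexes of large weight}

For $0\leq r\leq p-2$, the syntomic complex $\mathcal S_1(r)$ of $\cX$ modulo $p$ is the mapping fiber of $1-\varphi_r$, from the $r$-th step of the divided power filtration of the crystalline complex of $X/k$ to the whole complex \cite{Kato}. By the filtered Poincar\'e lemma, it fits in an exact triangle
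\begin{equation}\label{eqn:syntomic}
  \mathcal S_1(r)\To\Omega^{\geq r}_X\To\Omega^\bullet_X .
\end{equation}
Kurihara's theorem \cite{Kurihara} (recalled in \cite[Theorem~3.9]{EN}) provides, for the same $r$, an exact triangle
\begin{equation}\label{eqn:kurihara}
  \mathcal S_1(r)\To\tau_{\leq r}\,\psi_\cX(\mu_p^{\otimes r})\To\Omega^{r-1}_{X,\log}[-r].
\end{equation}

\begin{proposition}\label{prop:nearby}
In the derived category of \'etale sheaves of abelian groups on $U$, there is an isomorphism
\[
  \psi_Y(\Lambda)\simeq\Omega^\bullet_U[-1].
\]
\end{proposition}

\begin{proof}
Take $r=n+2$, which is allowed because $p\geq n+4$. Then $\Omega_X^{\geq r}=0$ and $\Omega^{r-1}_{X,\log}=0$. By Lemma~\ref{lem:cd}, the truncation in \eqref{eqn:kurihara} has no effect. So \eqref{eqn:syntomic} and \eqref{eqn:kurihara} give $\psi_\cX(\Lambda)\simeq\Omega^\bullet_X[-1]$.

For a noetherian $W$-scheme $T$, the complex $\psi_T(\Lambda)$ agrees with the direct image of $\Lambda$ from the adic generic fiber of the $p$-adic completion of $T$ \cite[Theorem~3.5.13]{Huber}. Hence $\psi_Y(\Lambda)\simeq\psi_\cX(\Lambda)|_U$.
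\end{proof}

\subsection{Cohomology above the middle degree}

\begin{proposition}\label{prop:comparison}
For $m>n$ there is a $\Gal(\overline k/k)$-equivariant isomorphism of abelian groups
\[
  H^m_\dR(U/k)\otimes_k\overline k\ \simeq\ H^{m+1}(N_{K^\nr},\Lambda).
\]
\end{proposition}

\begin{proof}
Write $\psi=\psi_{\Spec B}$ and $\mathcal P=Rg_{K*}\Lambda$. Proper base change and Proposition~\ref{prop:nearby} give
\[
  \psi(\mathcal P)\simeq Rg_{0*}\Omega^\bullet_U[-1].
\]
Let $\iota$ be the inclusion of $\Sigma_{2,K}$ in $\Spec B[1/p]$, and let $u$ be the inclusion of its complement. We have an exact triangle
\begin{equation}\label{eqn:triangle}
  \psi(u_!u^*\mathcal P)\To\psi(\mathcal P)\To\psi(\iota_*\iota^*\mathcal P).
\end{equation}

Outside $\Sigma_2$ the fibers of $g$ have dimension at most one. So the cohomology sheaves $\mathcal H^a$ of $u_!u^*\mathcal P$ vanish for $a>2$, and $\mathcal H^1$ and $\mathcal H^2$ are supported on $\Sigma_1$. By Lemmas~\ref{lem:sigma} and~\ref{lem:cd}, the complex $\psi(\mathcal H^0)$ lies in degrees $\leq n+1$, while $\psi(\mathcal H^1)$ and $\psi(\mathcal H^2)$ lie in degrees $\leq n-1$. The first term of \eqref{eqn:triangle} therefore lies in degrees $\leq n+1$. For $m>n$ we obtain an isomorphism of sheaves on $\Spec B_0$,
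\begin{equation}\label{eqn:sheaves}
  R^mg_{0*}\Omega^\bullet_U\ \simeq\ \mathcal H^{m+1}\psi(\iota_*\iota^*\mathcal P).
\end{equation}

We take sections of \eqref{eqn:sheaves} over $\Spec(B_0\otimes_k\overline k)$. Through the absolute Frobenius, $\Omega^\bullet_U$ is a complex of coherent modules. So the left side is quasi-coherent, and its group of sections is $H^m_\dR(U/k)\otimes_k\overline k$. The right side has finite support, so its group of sections is the sum of its stalks. Since $\Sigma_2$ is finite over $W$, its base change to the strict henselization of $W$ is a disjoint union of strictly henselian local schemes. The sum of the stalks is thus
\[
  H^{m+1}(\Sigma_{2,K^\nr},\iota^*\mathcal P)=H^{m+1}(N_{K^\nr},\Lambda).
\]
The isomorphism is equivariant because \eqref{eqn:sheaves} is defined over $k$.
\end{proof}

\begin{theorem}\label{thm:count}
If $k$ is finite, then for $m>n$ we have
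\[
  \dim_kH^m_\dR(U/k)=\dim_{\FF_p}H^m(N_{\overline K},\FF_p).
\]
\end{theorem}

\begin{proof}
Let $q=\#k$. For $s\geq1$, let $K_s$ be the unramified extension of $K$ of degree $s$, let $k_s$ be its residue field, and put $\Gamma_s=\Gal(K^\nr/K_s)$. Let $P^a=H^a(N_{\overline K},\Lambda)$, a finite Galois module. For finite groups depending on $s$, we write $G_s\approx G'_s$ if the ratio of their orders is bounded above and below by positive constants independent of $s$.

The field $K^\nr$ has cohomological dimension one. The Hochschild--Serre spectral sequences therefore give exact sequences
\begin{gather*}
  0\To H^1(K^\nr,P^m)\To H^{m+1}(N_{K^\nr},\Lambda)\To H^0(K^\nr,P^{m+1})\To0,\\
  0\To H^1(\Gamma_s,H^0(K^\nr,P^m))\To H^1(K_s,P^m)\To H^1(K^\nr,P^m)^{\Gamma_s}\To0.
\end{gather*}
The last group in the first line is finite, and the first group in the second line has order at most $\#P^m$. Taking $\Gamma_s$-invariants in Proposition~\ref{prop:comparison}, we get
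\[
  H^m_\dR(U/k)\otimes_kk_s\ \approx\ H^1(K_s,P^m).
\]
Tate's local Euler characteristic formula \cite[II, \S 5.7]{Serre} reads
\[
  \#H^1(K_s,P^m)=\#H^0(K_s,P^m)\cdot\#H^2(K_s,P^m)\cdot q^{\,s\dim P^m}.
\]
The first two factors on the right are at most $\#P^m$, the second by local duality. Letting $s$ tend to infinity, we find $\dim_kH^m_\dR(U/k)=\dim_{\FF_p}P^m$. Over $\overline K$ the sheaf $\Lambda$ is isomorphic to $\FF_p$, which finishes the proof.
\end{proof}

\section{From de Rham to Hodge cohomology}\label{s:hodge}

The proposition below uses only that $p>n$ and that $X$ lifts to $W_2(k)$. For an open $X^\circ\subseteq X$ and a line bundle $M$ on $X$, put
\[
  H^m_\Hdg(X^\circ,M)=\bigoplus_{i+j=m}H^i(X^\circ,\Omega^j_X\otimes M),
  \qquad
  H^m_\dR(X^\circ,M^p)=H^m(X^\circ,\Omega^\bullet_X\otimes M^p).
\]
Here $M^p=F^*M$ carries its canonical connection, and $F$ is the absolute Frobenius. By \cite[Th\'eor\`eme~2.1]{DI}, the complex $F_*\Omega^\bullet_X$ is isomorphic to $\bigoplus_j\Omega^j_X[-j]$ in the derived category of $X$. Tensoring with $M$ gives Frobenius-semilinear bijections
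\begin{equation}\label{eqn:DI}
  H^m_\Hdg(X^\circ,M)\ \simeq\ H^m_\dR(X^\circ,M^p),
\end{equation}
compatible with restriction to smaller open sets.

\begin{proposition}\label{prop:local-global}
For $m>n$, the restriction map
\[
  H^m_\Hdg(X,L)\To H^m_\Hdg(U,L)\simeq H^m_\Hdg(U,\cO_U)
\]
is bijective, and these spaces have the same finite dimension as $H^m_\dR(U/k)$.
\end{proposition}

\begin{proof}
If $i+j>n$ and $j\leq n$, then either $i\geq2$ or $(i,j)=(1,n)$. In both cases $R^if_*\Omega^j_X$ is supported in $S$. Hence $h^m=\dim H^m_\Hdg(U,\cO_U)$ is finite for $m>n$. Since $L$ is trivial on $U$, \eqref{eqn:DI} shows that
\begin{equation}\label{eqn:hm}
  \dim H^m_\dR(U/k)=\dim H^m_\dR(U,L^{p^{e+1}})=h^m
  \qquad\text{for all $e\geq0$ and $m>n$.}
\end{equation}

We show by descending induction on $e\geq 0$ that
\[
  \rho^m_e\colon H^m_\Hdg(X,L^{p^e})\To H^m_\Hdg(U,L^{p^e})
\]
is bijective for all $m>n$. For $e\gg0$, Serre vanishing on $Z$ gives
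\[
  H^i(X,\Omega^j_X\otimes L^{p^e})=H^0(Z,R^if_*\Omega^j_X\otimes A^{p^e}),
\]
and the claim follows from $S\subseteq V$.

Suppose that the claim holds for $e+1$, and put $M=L^{p^{e+1}}$. The cone of
\[
  R\Gamma(X,\Omega^\bullet_X\otimes M)\To R\Gamma(U,\Omega^\bullet_X\otimes M)
\]
has a finite filtration, induced by the Hodge filtration. By the inductive assumption, its graded pieces have no cohomology in degrees greater than $n$. The same is then true of the cone, so $H^m_\dR(X,M)\to H^m_\dR(U,M)$ is surjective for $m>n$. On the other hand, by \eqref{eqn:hm},
\[
  \dim H^m_\dR(X,M)\leq\dim H^m_\Hdg(X,M)=h^m=\dim H^m_\dR(U,M).
\]
So this surjection is bijective. By \eqref{eqn:DI} it is identified with $\rho^m_e$.
\end{proof}

Since restriction respects the bigrading, we have in particular
\begin{equation}\label{eqn:local-global}
  H^i(X,\Omega^j_X\otimes L)\simeq H^i(U,\Omega^j_U)=H^0(Z,R^if_*\Omega^j_X)
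  \qquad\text{for } i+j>n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Proposition~\ref{prop:local-global} and Theorem~\ref{thm:count}, the left side equals $\dim H^m(N_{\overline K},\FF_p)$. The comparison of \'etale and singular cohomology and \eqref{eqn:N-vs-E} identify this with the right side.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lifting}]
We have $d\geq2$. Let $D\subseteq U$ be a reduced irreducible component of dimension $d$ of a fiber of $f$, and let $\omega_D$ be its dualizing sheaf. The fundamental class $\Omega^d_D\to\omega_D$ is an isomorphism on the smooth locus of $D$ \cite{Lipman}. So the cokernel of $\Omega^d_U\to\omega_D$ is supported in dimension less than $d$. Since $H^{d+1}(U,-)$ vanishes on coherent sheaves, $H^d(U,\Omega^d_U)$ surjects onto $H^d(D,\omega_D)\neq0$.

By \eqref{eqn:local-global} and Theorem~\ref{thm:formula}, it follows that $H^{2d}(E_\eta(\CC),\FF_p)\neq0$. Hence $\dim E_\eta\geq d$. The opposite inequality is part of Proposition~\ref{prop:closed}.
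\end{proof}

\section{The vanishing theorems}\label{s:vanishing}

\subsection{The contribution of characteristic zero}

In this subsection $k$ is finite. Let $b_m$ be the rank of $H^m(N(\CC),\ZZ)$.

\begin{lemma}\label{lem:lower}
For $m>n$ we have
\[
  b_m\ \leq\ \sum_{j<n}\dim_kH^{m-j}(U,\Omega^j_U).
\]
\end{lemma}

\begin{proof}
Let $\widehat N$ be the formal completion of $\cX_K$ along $N$, and let $\widehat\Omega^\bullet$ be the completed de Rham complex. By Hartshorne's comparison theorem \cite[IV, Theorem~1.1]{Hartshorne},
\[
  H^m(\widehat N,\widehat\Omega^\bullet)\otimes_K\CC\simeq H^m(N(\CC),\CC).
\]
Restriction of forms to a smooth proper hypercovering of $N$ respects the Hodge filtrations. So the image of $H^{m-n}(\widehat N,\widehat\Omega^n)$ lies in the $n$-th step of Deligne's Hodge filtration on $H^m(N(\CC),\CC)$. This step is zero, because $\dim N<n$ \cite[Th\'eor\`eme~8.2.4]{Deligne}. The Hodge to de Rham spectral sequence of $\widehat N$ therefore gives
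\begin{equation}\label{eqn:formal}
  b_m\leq\sum_{j<n}\dim_KH^{m-j}(\widehat N,\widehat\Omega^j).
\end{equation}

Fix $j<n$ and put $i=m-j$, so that $i\geq2$. The finite $B$-module $Q=H^i(Y,\Omega^j_Y)$ is supported on $\Sigma_2$. It is thus finite over $W$, and $Q[1/p]$ equals its own completion along $\Sigma_{2,K}$. The infinitesimal neighborhoods of $N$ in $Y_K$ and in $\cX_K$ agree, together with the restrictions of $\Omega^j$. Hence the theorem on formal functions for $g_K$ gives
\[
  Q[1/p]\simeq H^i(\widehat N,\widehat\Omega^j).
\]
Since $Y$ is flat over $W$, the space $Q/pQ$ embeds in $H^i(U,\Omega^j_U)$. It follows that
\[
  \dim_KH^i(\widehat N,\widehat\Omega^j)\leq\dim_kH^i(U,\Omega^j_U),
\]
and we conclude by \eqref{eqn:formal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The equality is a case of \eqref{eqn:local-global}. Put $m=n+i$. By Theorem~\ref{thm:formula}, \eqref{eqn:N-vs-E} and the universal coefficient theorem,
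\[
  \dim H^i(X,\omega_X\otimes L)+\sum_{j<n}\dim H^{m-j}(X,\Omega^j_X\otimes L)=b_m+t_m+t_{m+1}.
\]
The sum over $j<n$ is at least $b_m$, by \eqref{eqn:local-global} and Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Arbitrary perfect fields}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $i\geq\max(1,2d-n)$. The sheaf $R^if_*\omega_X$ has finite support, so by \eqref{eqn:local-global} it is enough to show that $H^i(X,\omega_X\otimes L)=0$.

Suppose first that $k$ is finite. By Proposition~\ref{prop:closed}, we have $\dim E_\eta\leq d$. So $H^m(E_\eta(\CC),\ZZ)$ is zero for $m>2d$, and for $m=2d$ it is free on the irreducible components of dimension $d$ of $E_\eta(\CC)$. Since $n+i\geq2d$, we get $t_{n+i}=t_{n+i+1}=0$, and Theorem~\ref{thm:torsion} applies.

Now let $k$ be any perfect field. By N\'eron desingularization \cite[\S 3.6]{BLR}, the ring $W$ is a filtered colimit of smooth $\ZZ_{(p)}$-algebras $R$. For a suitable $R$, the scheme $\cX$ descends to a smooth projective $R$-scheme $\cX_R$, and $Z$, $A$, $S$ and $f$ descend to $R/pR$, with $f$ defined on $\cX_R\otimes R/pR$. Let $R_0$ be the image of $R$ in $k$. It is a finitely generated domain over $\FF_p$.

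By generic flatness, the formation of the higher direct images of $\cO$ and $\omega$ commutes with base change over a dense open subset of $\Spec R_0$. After shrinking this subset, the fiber of $f$ over each of its points is an admissible contraction with fibers of dimension at most $d$, and the fiber of $A$ is ample. Choose a closed point $t$ of this subset. Its residue field $k(t)$ is finite. Since $R$ is smooth, $R\to k(t)$ lifts to $R\to W(k(t))$, so the fiber $X_t$ has a smooth projective lifting to $W(k(t))$.

By the finite case, $H^i(X_t,\omega_{X_t}\otimes L_t)=0$. Semicontinuity gives the same vanishing at the generic point of $\Spec R_0$, and hence over $k$.

The last two assertions follow by Serre duality. For the vanishing of $H^2(X,L^{-1})$, take $d=n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefolds}]
The variety $Z$ is normal, $f$ is birational, and $L$ is the pull-back of an ample line bundle. Outside a finite subset of $Z$, the fibers of $f$ have dimension at most one, $Z$ is Cohen--Macaulay, and $Rf_*\cO_X=\cO_Z$. There, Grothendieck duality gives $Rf_*\omega_X=\omega_Z$. So $f$ is admissible, and Theorem~\ref{thm:vanishing} applies with $n=3$ and $d=2$.
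\end{proof}

\end{document}
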